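\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lD}{\underline{D}}
\newcommand{\uD}{\overline{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Computable randomness and differentiability]
{Computable randomness and differentiability: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brattka, Miller and Nies showed that the computably random reals are exactly
the points at which all nondecreasing computable functions have a derivative.
We give a short, self-contained proof. Both implications come from one
elementary lemma, which turns the winnings of a betting strategy into a
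nondecreasing function by spreading them over enlarged dyadic intervals. The
proof needs no shifted or rescaled grids, no porosity, and no martingale
convergence theorem. Base invariance of computable randomness, an ingredient
of the earlier proofs, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The point of this paper is that betting on the ordinary dyadic intervals is
enough to control the derivative of a monotonic function, provided that the
winnings made on an interval are shared with its neighbours. We use this idea
to reprove the main theorem of Brattka, Miller and Nies
\cite[Thm.~4.1]{BMN}, an effective form of Lebesgue's theorem on monotonic
functions. For a real $z$ in the unit interval, it states:

\medskip
\noindent $(*)$\quad $z$ is computably random $\Leftrightarrow$

\hfill all computable nondecreasing $f\colon[0,1]\to\R$ are differentiable
at $z$.
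\medskip

\noindent Their theorem also has two further equivalent conditions, the
finiteness of the upper and of the lower derivative. All four are included in
Theorem~\ref{thm:main} below.

\subsection{Some background}
The difficulty in $(*)$ is that a betting strategy sees only the dyadic
intervals containing $z$, whereas $f'(z)$ depends on all short intervals
containing $z$. The earlier proofs known to us deal with this by betting in
additional grids.

Brattka, Miller and Nies \cite{BMN} first reduce to intervals that have $z$ in
their middle third. They approximate these by intervals from finitely many
rescaled and shifted dyadic grids, and run Doob's upcrossing strategy on an
infinitely branching tree that alternates between two of the grids. They
return to the binary expansion of $z$ by way of base invariance.

The simplest previous proof that we know is due to Nies \cite{Nies14}; see
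also \cite{MNZ} and the survey \cite{Nies16}. It starts from the convergence
of the dyadic slopes at $z$. Two separate arguments show that if the upper or
the lower derivative differs from the limit, then a certain closed set is
porous at $z$. A further strategy bets on the holes, either in the dyadic grid
or in its shift by $1/3$. This requires that $z-1/3$ be random as well.
Shifted martingales also appear in the work of Morayne and Solecki \cite{MS},
and in a related proof of a special case of $(*)$ in \cite{Blog}.

\subsection{The implication ``$\Rightarrow$''}
We consider a gambler who keeps her capital bounded by making withdrawals.
When she withdraws money at a dyadic interval $J$, we spread it evenly over
the concentric interval $kJ$ that is $k$ times as long. At level $n$ this
moves mass by a distance $O(2^{-n})$, so the resulting distribution function
$g$ is computable. Its lower derivative at $z$ is at least $1/k$ times the sum
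of the withdrawals at all $J$ with $z\in kJ$, \emph{whether or not $J$
contains $z$}. This is Lemma~\ref{lem:spread}.

Given $f$, we colour the dyadic intervals low or high according to the slope
of $f$. The gambler can withdraw a fixed amount at every change of colour. So,
if $z$ is random, all short $J$ with $z\in kJ$ have the same colour. These $J$
approximate every short interval around $z$, and hence there is no gap between
the lower and the upper derivative.

\subsection{The implication ``$\Leftarrow$''}
Given a successful martingale, the gambler copies its bets and withdraws
whatever exceeds $1$. The same lemma yields a function with infinite lower
derivative at $z$.

\subsection{Discussion}
Several ingredients are borrowed. The two colours are the two states of Doob's
strategy, as used in \cite{BMN} and \cite[Thm.~7.1.3]{DH}. Withdrawing capital
is the familiar savings trick \cite[7.1.14]{NiesBook}. The correspondence
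between martingales and distribution functions is taken from \cite{BMN}.
Approximating an interval from inside and outside by boundedly many dyadic
intervals is also part of Nies' argument \cite{Nies14,MNZ}. Sums over all $J$
with $z\in kJ$ are a discrete form of the integrals over cones used in
harmonic analysis \cite{CMS}, and our lemma can be read as the construction of
an integral test bounded by a computable measure in the sense of
Rute~\cite{Rute}. What appears to be new is Lemma~\ref{lem:spread}, and its
use in place of all the additional grids. Apart from the elementary facts on
computable functions in Subsection~\ref{ss:comp}, the proof quotes no result.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:CR} recalls computable
randomness and proves the lemma. Section~\ref{s:main} proves the theorem.
Section~\ref{s:cons} shows that the same proof gives the uniform version of
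the theorem, base invariance, and the extension to functions that are only
computable on the rationals.

\section{Preliminaries}\label{s:prelim}

\subsection{Computable functions}\label{ss:comp}
A function $f\colon[0,1]\to\R$ is \emph{computable} if some algorithm, on
input $n$, produces a polynomial with rational coefficients that is within
$2^{-n}$ of $f$ in the supremum norm. We use three standard facts, each of
which holds uniformly in the data (see \cite[Ch.~0]{PR}).
\begin{itemize}
\item The values of a computable function at the rationals are uniformly
computable reals.
\item A continuous piecewise linear function with rational breakpoints and
computable values at these points is computable.
\item If the functions $g_n$ are uniformly computable and
$\|g_{n+1}-g_n\|_\infty\le c2^{-n}$ for some $c\in\mathbb N$ and all $n$, then
$\lim_n g_n$ is computable.
\end{itemize}

\subsection{Slopes and derivatives}
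For $B=[a,b]\subseteq[0,1]$ with $a<b$, write $|B|=b-a$ and
$S_f(B)=(f(b)-f(a))/|B|$. The lower and upper derivatives of $f$ at $z$ are
\[
\lD f(z)=\liminf_{z\in B,\ |B|\to0}S_f(B),\qquad
\uD f(z)=\limsup_{z\in B,\ |B|\to0}S_f(B).
\]
If $a<z<b$, then $S_f([a,b])$ is a weighted average of $S_f([a,z])$ and
$S_f([z,b])$. So these values agree with the usual ones, where $z$ is required
to be an endpoint of $B$. The function is differentiable at $z$ when they are
equal and finite.

\subsection{Dyadic intervals}
The letters $I,J$ range over the \emph{dyadic intervals}
$[i2^{-n},(i+1)2^{-n}]\subseteq[0,1]$. They form a binary tree with root
$[0,1]$, in which the \emph{children} of an interval are its two halves.

For an integer $k\ge2$, let $kJ$ be the \emph{open} interval in $\R$ that has
the same midpoint as $J$ and length $k|J|$. Clearly,
\begin{equation}\label{eq:nested}
J\subseteq kJ,\qquad\text{and}\qquad J\subseteq I\ \Rightarrow\ kJ\subseteq kI.
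\end{equation}
Moreover, a real lies in $kI$ for at most $k$ dyadic intervals $I$ of any
given length.

\section{Computable randomness}\label{s:CR}

\subsection{Martingales}
We identify binary strings with dyadic intervals. A \emph{martingale} is then
a function $M$ from dyadic intervals to nonnegative reals such that $M(I)$ is
the average of the values of $M$ at the two children of $I$. It is
\emph{computable} if its values are uniformly computable reals. For instance,
if $f$ is computable and nondecreasing, then $S_f$ is a computable martingale.

Let $I_n(z)$ be the dyadic interval given by the first $n$ bits of the binary
expansion of $z$. (For a dyadic rational $z<1$ take the expansion ending in
zeros, and let $1=0.111\ldots$)

\begin{deff}[Schnorr \cite{Schnorr}]
A martingale $M$ \emph{succeeds} on $z$ if $\sup_nM(I_n(z))=\infty$. A real
$z\in[0,1]$ is \emph{computably random} if there is no computable martingale
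succeeding on it.
\end{deff}

A dyadic rational $z$ is not computably random: let $M(I_n(z))=2^n$, and let
$M$ vanish on all other intervals.

\subsection{From withdrawals to nondecreasing functions}
In the following, think of $W(J)$ as the amount that a gambler withdraws on
reaching $J$, and of $P(J)$ as the amount that she leaves in play.

\begin{deff}
An \emph{account} is a pair $(P,W)$ of functions from dyadic intervals to
nonnegative reals, with uniformly computable values, such that $P$ is bounded
and, for every $I$,
\begin{equation}\label{eq:fair}
P(I)\,|I|=\sum_{J\text{ child of }I}\bigl(P(J)+W(J)\bigr)\,|J|.
\end{equation}
\end{deff}

\begin{lemma}\label{lem:spread}
For each account $(P,W)$ and each integer $k\ge2$, there is a computable
nondecreasing function $g$ such that for all $z\in[0,1]$,
\[
\lD g(z)\ \ge\ \frac1k\sum_{J\colon z\in kJ}W(J).
\]
\end{lemma}

\begin{proof}
Let $C\in\mathbb N$ be a bound for $P$, and write $\one_A$ for the indicator
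function of a set $A$. Define
\[
u_n=\sum_{|J|=2^{-n}}P(J)\one_J+\frac1k\sum_{|J|\ge2^{-n}}W(J)\one_{kJ},
\qquad g_n(x)=\int_{-\infty}^xu_n.
\]
The $g_n$ are nondecreasing, piecewise linear, and uniformly computable. We
have
\[
u_{n+1}-u_n=\sum_{|I|=2^{-n}}\bigl(v_I-P(I)\one_I\bigr),
\]
where
\[
v_I=\sum_{J\text{ child of }I}\Bigl(P(J)\one_J+\frac1kW(J)\one_{kJ}\Bigr).
\]
The nonnegative functions $v_I$ and $P(I)\one_I$ vanish outside $kI$ by
\eqref{eq:nested}. By \eqref{eq:fair} they have the same integral,
$P(I)|I|\le C2^{-n}$. Hence their integrals over $(-\infty,x]$ agree if
$x\notin kI$, and differ by at most $C2^{-n}$ if $x\in kI$. For a given $x$,
the latter happens for at most $k$ of the intervals $I$. Therefore
\[
\|g_{n+1}-g_n\|_\infty\le kC2^{-n},
\]
and $g=\lim_ng_n$ is a computable nondecreasing function on $[0,1]$.

Let $F$ be any finite set of intervals $J$ with $z\in kJ$, and put
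$c=\frac1k\sum_{J\in F}W(J)$. For all large $n$ we have $u_n\ge c$ on the
neighbourhood $U=\bigcap_{J\in F}kJ$ of $z$. So each interval
$B\subseteq U\cap[0,1]$ satisfies $S_g(B)=\lim_nS_{g_n}(B)\ge c$. Thus
$\lD g(z)\ge c$.
\end{proof}

\section{Computable randomness and differentiability}\label{s:main}

\begin{theorem}[Brattka, Miller and Nies]\label{thm:main}
For $z\in[0,1]$, the conditions below are equivalent. In \textup{(ii)--(iv)},
$f$ ranges over the computable nondecreasing functions $[0,1]\to\R$.
\begin{itemize}
\item[(i)] The real $z$ is computably random.
\item[(ii)] Every $f$ is differentiable at $z$.
\item[(iii)] $\uD f(z)<\infty$ for every $f$.
\item[(iv)] $\lD f(z)<\infty$ for every $f$.
\end{itemize}
\end{theorem}

Clearly (ii)$\to$(iii)$\to$(iv). Also (i)$\to$(iv): if $\lD f(z)=\infty$, then
$S_f(I_n(z))\to\infty$, so the computable martingale $S_f$ succeeds on $z$. We
prove (iv)$\to$(i) and (iv)$\to$(ii), each by one application of
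Lemma~\ref{lem:spread}.

\subsection{Proof of (iv)$\to$(i)}\label{ss:converse}
Suppose that a computable martingale $M$ succeeds on $z$. After adding $1$ and
rescaling, we may assume that $M$ is positive and equals $1$ at the root. Let
$P=1$ and $W=0$ at the root. For a child $J$ of $I$, let
\[
t=P(I)\frac{M(J)}{M(I)},\qquad P(J)=\min(t,1),\qquad W(J)=t-P(J).
\]
The two values of $t$ at the children of $I$ have average $P(I)$. So $(P,W)$
is an account, with $0<P\le1$. Whether $t\le1$ or $t>1$, we have
$t=P(J)(1+W(J))$, that is,
\[
\frac{M(J)}{P(J)}=\bigl(1+W(J)\bigr)\frac{M(I)}{P(I)}.
\]
Writing $I_n=I_n(z)$, we obtain
\[
M(I_n)\le\frac{M(I_n)}{P(I_n)}=\prod_{i=1}^n\bigl(1+W(I_i)\bigr)
\le\exp\sum_{i=1}^nW(I_i).
\]
Hence $\sum_iW(I_i)=\infty$. Since $z\in 2I_i$ for each $i$,
Lemma~\ref{lem:spread} with $k=2$ yields a computable nondecreasing $g$ with
$\lD g(z)=\infty$. So (iv) fails.

\subsection{Proof of (iv)$\to$(ii)}\label{ss:diff}
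Assume (iv). By Subsection~\ref{ss:converse}, $z$ is not a dyadic rational.
Let $f$ be computable and nondecreasing. Then $0\le\lD f(z)<\infty$, so it
suffices to show that $\lD f(z)=\uD f(z)$.

Suppose not. After multiplying $f$ by a positive rational, we have
$\lD f(z)<1<\uD f(z)$. Choose an integer $m\ge4$ so large that $\eps=1/m$
satisfies
\begin{equation}\label{eq:gap}
\lD f(z)<(1-3\eps)^2\qquad\text{and}\qquad(1+3\eps)^2<\uD f(z).
\end{equation}
Let $k=4m+2$.

\subsubsection{The strategy}
For each $J$ compute a rational $q(J)$ with $|q(J)-S_f(J)|<\eps$. Colour $J$
\emph{low} if $q(J)<1-2\eps$, and \emph{high} if $q(J)>1+2\eps$. In the
remaining case $J$ inherits the colour of its parent, or is coloured high if
it is the root. This colouring is computable, and
\begin{equation}\label{eq:colour}
J\text{ low}\ \Rightarrow\ S_f(J)<1+3\eps,\qquad
J\text{ high}\ \Rightarrow\ S_f(J)>1-3\eps.
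\end{equation}
Call $J$ a \emph{switch} if it has a parent of the opposite colour. The colour
of a switch is not inherited. So $S_f(J)<1-\eps$ for a low switch, and
$S_f(J)>1+\eps$ for a high switch. Define
\[
P(J)=\begin{cases}S_f(J)&\text{if $J$ is low,}\\
1&\text{if $J$ is high,}\end{cases}
\qquad
W(J)=\begin{cases}|S_f(J)-1|&\text{if $J$ is a switch,}\\
0&\text{otherwise.}\end{cases}
\]
Thus the gambler bets like $S_f$ on low intervals, and abstains on high ones.

\subsubsection{The verification}

\begin{claim}\label{cl:finite}
Only finitely many switches $J$ satisfy $z\in kJ$.
\end{claim}

\begin{proof}
For a child $J$ of $I$ there are four cases:
\[
\begin{array}{cc|ccc}
I&J&P(J)&W(J)&P(J)+W(J)\\ \hline
\text{low}&\text{low}&S_f(J)&0&S_f(J)\\
\text{low}&\text{high}&1&S_f(J)-1&S_f(J)\\
\text{high}&\text{low}&S_f(J)&1-S_f(J)&1\\
\text{high}&\text{high}&1&0&1
\end{array}
\]
Since $S_f$ and the constant $1$ are martingales, \eqref{eq:fair} holds. Also
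$0\le P\le2$ by \eqref{eq:colour}, so $(P,W)$ is an account. By
Lemma~\ref{lem:spread} and (iv), the sum of the $W(J)$ with $z\in kJ$ is
finite. Each switch in this sum contributes more than $\eps$.
\end{proof}

Let $A$ be a dyadic interval that contains $z$ and is shorter than all the
switches in Claim~\ref{cl:finite}. As $z$ is not a dyadic rational, it lies in
the interior of~$A$.

\begin{claim}\label{cl:same}
If $J\subseteq A$ and $z\in kJ$, then $J$ has the same colour as $A$.
\end{claim}

\begin{proof}
Each $I$ with $J\subseteq I\subseteq A$ satisfies $z\in kI$ by
\eqref{eq:nested}. By the choice of $A$, no such $I$ is a switch.
\end{proof}

Now let $B$ be any interval containing $z$ that is so short that
$[z-2|B|,\,z+2|B|]\subseteq A$. Choose $d=2^{-n}$ with $md<|B|\le2md$. A
dyadic interval $J$ of length $d$ that meets $B$ is contained in $A$. Its
midpoint is within $|B|+d/2<kd/2$ of $z$, so $z\in kJ$. By
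Claim~\ref{cl:same}, all these intervals $J$ have the colour of $A$.

Those that meet $B$ cover $B$, and have total length at most
$|B|+2d<(1+2\eps)|B|$. Those that are contained in $B$ have total length at
least $|B|-2d>(1-2\eps)|B|$. We add up the increments of $f$ over the first
family if $A$ is low, and over the second if $A$ is high. Since $f$ is
nondecreasing, \eqref{eq:colour} gives
\begin{align*}
S_f(B)&\le(1+2\eps)(1+3\eps)&&\text{if $A$ is low,}\\
S_f(B)&\ge(1-2\eps)(1-3\eps)&&\text{if $A$ is high.}
\end{align*}
The interval $A$ does not depend on $B$. So either $\uD f(z)\le(1+3\eps)^2$ or
$\lD f(z)\ge(1-3\eps)^2$, contrary to \eqref{eq:gap}. This completes the proof
of Theorem~\ref{thm:main}. \qed

\section{Consequences of the proof}\label{s:cons}

Three companions of the theorem in \cite{BMN} need little further argument.

\subsection{Uniformity}
The following is \cite[Remark~4.7]{BMN}, with the lower derivative in place of
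the upper one.

\begin{cor}
From an index for a computable nondecreasing $f$, one can compute an index for
a computable nondecreasing $g$ such that $\lD g(z)=\infty$ wherever $f$ is not
differentiable. In particular, the computable martingale $S_g$ succeeds on all
these reals $z$.
\end{cor}

\begin{proof}
The functions obtained from Lemma~\ref{lem:spread} are uniform in the account,
the bound $C$, and $k$. So we can effectively list, as $h_0,h_1,\ldots$, the
following nondecreasing functions: $f$ itself; the function from
Subsection~\ref{ss:converse} for the martingale succeeding on each dyadic
rational; and the function from Claim~\ref{cl:finite} for each positive
rational multiple of $f$ and each $m\ge4$. Subsection~\ref{ss:diff} applies
(iv) only to functions on this list. Hence, if $f$ is not differentiable at
$z$, then $\lD h_i(z)=\infty$ for some $i$. Let
\[
g=\sum_i2^{-i}\,\frac{h_i-h_i(0)}{1+h_i(1)-h_i(0)}.\qedhere
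\]
\end{proof}

\subsection{Base invariance}
For an integer $b\ge2$, computable randomness \emph{in base $b$} is defined as
before, using the tree of intervals $[ib^{-n},(i+1)b^{-n}]$, in which every
interval has $b$ children.

\begin{cor}[{\cite[Thm.~3.7]{BMN}}]
Computable randomness in base $b$ does not depend on $b$.
\end{cor}

\begin{proof}
The proofs of Lemma~\ref{lem:spread} and of (i)$\leftrightarrow$(iv) apply to
this tree, with $b^{-n}$ in place of $2^{-n}$. Condition (iv) does not mention
a base.
\end{proof}

\subsection{Weaker effectiveness notions}
For $V=[0,1]\cap\mathbb Q$, the next statement gives
\cite[Thm.~7.3(I)]{BMN}. For $V=[0,1]$ it gives ordinary differentiability,
even if $f$ is discontinuous.

\begin{cor}
Let $V\subseteq[0,1]$ contain all dyadic rationals of $[0,1]$. Let
$f\colon V\to\R$ be nondecreasing, with uniformly computable values at the
dyadic rationals. If $z$ is computably random, then $S_f(B)$ has a finite
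limit as $|B|\to0$, where $B$ ranges over the intervals that contain $z$ and
have endpoints in $V$.
\end{cor}

\begin{proof}
Define $\lD f(z)$ and $\uD f(z)$ using only these intervals $B$. On the dyadic
intervals $S_f$ is a computable martingale, so $\lD f(z)<\infty$. The real $z$
satisfies (iv) by Theorem~\ref{thm:main}. The proof in
Subsection~\ref{ss:diff} that $\lD f(z)=\uD f(z)$ now applies unchanged,
because it uses only the monotonicity of $f$ and the computability of its
dyadic slopes.
\end{proof}

\end{document}
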